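# Shortest disjoint paths on two faces: a short proof by determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Datta proved that shortest $k$ disjoint paths is in randomized $\mathsf{NC}^2$ for fixed $k$, when the graph is planar and the terminals lie on two faces, an odd number on each. We give a short proof using only determinants and bracket matching. The proof also removes the parity condition, and it computes the optimum deterministically.

## 1. Introduction

Let $G$ be a simple undirected graph with edge lengths $w$ and distinct terminals $s_1,t_1,\dots,s_k,t_k$. A *solution* consists of $k$ vertex-disjoint paths, the $i$-th joining $s_i$ to $t_i$. We seek a solution of minimum total length.

In the *two-face problem*, $G$ is given with a plane embedding and two distinct faces, and every terminal lies on one of these faces. The terminals may be distributed and ordered arbitrarily. Lengths are polynomially bounded nonnegative integers, as in the earlier algebraic algorithms, which also use them as exponents.

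### Previous results

- Colin de Verdière and Schrijver [CS] gave a polynomial algorithm when all $s_i$ lie on one face and all $t_i$ on the other. Kobayashi and Sommer [KS] gave one for the two-face problem with $k=2$.
- Datta, Iyer, Kulkarni and Mukherjee [DIKM] gave parallel algorithms, based on determinants, for the case of [CS] and for one face with fixed $k$.
- Kobayashi and Terao [KT] gave a randomized polynomial algorithm for fixed $k$ when all terminals but one lie on a single face.
- Chakraborty and Datta [CD, Theorem 1] proved that, for fixed $k$, the decision and search versions of the two-face problem are in randomized $\mathsf{NC}^2$ if each face carries an odd number of terminals. They left the even case open.

I know of no other proof of the last theorem. We prove the following strengthening.

**Theorem.** *Fix $k$. For the two-face problem, with no parity condition:*

1. *Feasibility and the optimal length can be computed in deterministic $\mathsf{NC}^2$. If all lengths are positive, so can the number of optimal solutions.*
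2. *An optimal solution can be found in randomized $\mathsf{NC}^2$, and in deterministic polynomial time.*

### What is new

Both [DIKM] and [CD] vary which terminals act as sources, and so obtain a linear system for the generating functions of the possible pairings. In [CD], winding around the annulus is recorded modulo an integer $q$, and the system is not triangular. Its invertibility is proved using an auxiliary matrix, two sign-reversing involutions and an inductive acyclicity argument. Its right-hand side requires bivariate permanents modulo powers of two.

We keep the winding as an *integer*. The system then has polynomial rather than constant size, but it is triangular for a simple reason. Direct every path so that it moves forward around the annulus. Reversing any of the paths strictly lowers the total displacement. This observation replaces the invertibility argument of [CD], and ordinary determinants replace the permanents.

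Several ingredients come from earlier work. The determinant expansion, and triangularity by total displacement in the one-face case, are from [DIKM]. A winding variable appears in [DIKM, CD]. Bracket-like encodings of annular pairings appear in [KW, CD]. A related invertibility statement, for the periodic Temperley–Lieb algebra with generic twist, is in [MS]. We prove everything we use, apart from elementary plane topology and two standard facts.

**Determinants** [BCP]. The determinant of a matrix over $\mathbb Z[x,y]$, with entries of polynomially bounded degree, can be computed in $\mathsf{NC}^2$. Negative powers of $y$ are harmless, since we can first multiply all entries by a power of $y$.

**Isolation** [MVV]. Fix a nonempty family of subsets of an $m$-element set. Give the elements independent uniform weights from $\{1,\dots,2m\}$. With probability at least $1/2$, the family has a unique lightest member.

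## 2. Drift

We may assume that all lengths are positive. Otherwise replace $w$ by $|V|w+1$. A solution has fewer than $|V|$ edges, so dividing the new optimum by $|V|$ and rounding down recovers the old one. We may also assume that $G$ is connected: join its components by prohibitively long edges, which splits no face.

Draw $G$ on the sphere and cut a small hole in each of the two faces. This gives an annulus, whose boundary circles we call *bottom* and *top*. Draw a *seam* from bottom to top along a shortest path of the dual graph. It avoids the vertices and crosses each edge at most once.

Join each terminal to the hole in its face by a new edge of length $1$, avoiding the seam and the other edges. (If it lies on both faces, choose either.) Make the new endpoint the terminal. This adds $2k$ to the length of every solution, and now $G$ meets the boundary exactly in its terminals. Let $T$ be the set of terminals and $n$ the number of vertices.

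Cut the annulus along the seam, and glue copies indexed by $i\in\mathbb Z$ from left to right. We get an infinite horizontal strip containing a periodic lift of $G$. Give the $i$-th copy of a vertex $v$ the *coordinate* $p(v)+2ki$, where

$$
p(v)=\begin{cases}
j & \text{if $v$ is the $j$-th bottom terminal from the left in its copy,}\\
2kn+j & \text{if $v$ is the $j$-th top terminal from the left in its copy,}\\
0 & \text{if $v\notin T$.}
\end{cases}
$$

Along each boundary line, the coordinates increase strictly from left to right. The offset $2kn$ amounts to twisting the top by $n$ full turns.

The *drift* $\delta(u,v)$ of an arc $u\to v$ is the coordinate of its head minus that of its tail, in any lift. Thus $\delta(v,u)=-\delta(u,v)$. The drift of a set of arcs is the sum of their drifts. The drifts are polynomially bounded. They can be computed in $\mathsf{NC}^2$, since this only requires a shortest dual path and the order of the terminals around the two faces.

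A path between two distinct terminals is of one of two kinds.

- A *returning path* has both ends on the same boundary. Its drift is nonzero, and is positive exactly when its lifts end to the right of where they start.
- A *through path* joins the two boundaries. It crosses the seam at most $n-1$ times, so when directed upward it has drift at least $(2kn+1)-2k-2k(n-1)=1$.

So **every path between two terminals has positive drift in exactly one direction.**

A *system* $F$ consists of $k$ directed paths that pair up the terminals in any way, together with any number of directed cycles, all pairwise vertex-disjoint. Going back and forth along one edge counts as a cycle. Write $w(F)$ for the total length of its arcs, $d(F)$ for their total drift, and $c(F)$ for the number of cycles.

The *code* of $F$ is $(S,d(F))$, where $S$ is the set of terminals at which its paths start. We call $F$ *forward* if each of its $k$ paths has positive drift.

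The *type* of a forward system records the triple (start, end, drift) of each path, and the total drift of the cycles. Formally, a type $\tau$ consists of an integer $e_0$ and a set of $k$ triples $(a,b,e)$, where the pairs $\{a,b\}$ partition $T$ and each $e$ is a positive integer. Its code is $(S_\tau,d_\tau)$, where $S_\tau$ is the set of the $a$'s and $d_\tau=e_0+\sum e$.

## 3. Two lemmas

**Lemma 1.** *The type of a forward system is determined by its code $(S,d)$, and can be computed from it in logarithmic space.*

*Proof.* Lift the system to the strip. The lifted paths are disjoint and pair up the lifted terminals. On each boundary line, identify the terminals with their coordinates, and write "(" at each start and ")" at each end. These two periodic words depend only on $S$.

*Returning paths.* Suppose a lifted returning path runs from $a$ to $b$, so $a<b$. It cuts a disc off the strip. Hence the terminals strictly between $a$ and $b$ are paired among themselves, each "(" with a later ")". So $a$ and $b$ are matching brackets: either is found from the other by scanning until equally many brackets of both kinds have been read. The scan takes less than one period, since otherwise the path would meet its translate from $a+2k$ to $b+2k$.

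All through paths go upward. So every ")" on the bottom and every "(" on the top belongs to a returning path, and every returning path contains one such bracket. Matching these brackets therefore gives the endpoints and drifts of all returning paths.

If no terminals remain, subtracting these drifts from $d$ gives the total drift of the cycles, and we are done.

*Through paths.* Otherwise there are $q\ge1$ through paths. Then every cycle has drift $0$. Indeed, a cycle of nonzero drift lifts to a curve running from one end of the strip to the other, and this curve would meet a lifted through path.

List the remaining lifted terminals as $\cdots<a_0<a_1<\cdots$ on the bottom and $\cdots<b_0<b_1<\cdots$ on the top. Disjoint paths across the strip preserve order, so there is one integer $j$ such that each $a_i$ is joined to $b_{i+j}$. Since $b_{i+q}=b_i+2k$, the through paths have total drift

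$$
\sum_{i=1}^q(b_{i+j}-a_i)=\sum_{i=1}^q(b_i-a_i)+2kj .
$$

This must equal $d$ minus the drift of the returning paths. That determines $j$, and with it the endpoints and drifts of all through paths.

The procedure uses only counting and arithmetic on polynomially bounded integers, so it runs in logarithmic space. ∎

Fix an order of the vertices, and let $N=V\setminus T$. Define the matrix $A$ by

$$
A_{uv}=x^{w(uv)}y^{\delta(u,v)}\ \text{ if $uv$ is an edge},\qquad A_{uv}=0\ \text{ otherwise}.
$$

For a $k$-element set $S\subseteq T$, let $D_S(x,y)$ be the determinant of the submatrix of $I-A$ whose rows are $S$ followed by $N$, and whose columns are $T\setminus S$ followed by $N$.

A system $F$ with start set $S$ defines a permutation $\pi$: the $i$-th element of $S$ is joined to the $\pi(i)$-th element of $T\setminus S$. Put $\varepsilon(F)=(-1)^{\#\text{cycles of }\pi}$. This sign depends only on the (start, end) pairs of the paths.

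**Lemma 2.** *With the sum taken over all systems $F$ with start set $S$,*

$$
D_S=\sum_F\varepsilon(F)\,(-1)^{c(F)}\,x^{w(F)}y^{d(F)} .
$$

*Proof.* A nonzero term of the determinant is a bijection $S\cup N\to(T\setminus S)\cup N$ that fixes some vertices of $N$ and sends every other vertex to a neighbour. Its arcs form a system with start set $S$, and each such system arises exactly once.

To find the sign, identify the $i$-th element of $S$ with the $i$-th element of $T\setminus S$, so that the bijection becomes a permutation. A cycle of this permutation made of $\ell$ arcs contributes $(-1)^{\ell-1}$ to the sign of the permutation and $(-1)^\ell$ through the entries of $-A$, hence $-1$ in all. These cycles are the $c(F)$ cycles of $F$, together with one for each cycle of $\pi$. ∎

## 4. Proof of the theorem

**The unknowns.** Let $\Delta$ be the sum of $|\delta(u,v)|$ over all arcs. Run the procedure of Lemma 1 on every pair $(S,d)$ with $|S|=k$ and $|d|\le\Delta$. Keep the result only if the procedure succeeds and returns a type with code $(S,d)$.

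This gives a list $\mathcal L$ of at most $4^k(2\Delta+1)$ types with distinct codes. By Lemma 1, it contains the type of every forward system. For $\sigma\in\mathcal L$, put

$$
h_\sigma(x)=\sum_{F\text{ forward of type }\sigma}(-1)^{c(F)}x^{w(F)} .
$$

If no system has type $\sigma$, this is $0$.

**The equations.** Every system arises from exactly one forward system by reversing a subset of its paths. Reversal preserves $w(F)$ and $c(F)$, and it replaces the triple $(a,b,e)$ of a reversed path by $(b,a,-e)$. So the code and the sign $\varepsilon$ of the result depend only on the original type and on which triples are reversed.

For $\tau,\sigma\in\mathcal L$, there is at most one subset of the triples of $\sigma$ whose reversal produces the code $(S_\tau,d_\tau)$: we must reverse exactly the triples that start outside $S_\tau$. If this does produce that code, let $M_{\tau\sigma}$ be the resulting sign $\varepsilon$. Otherwise let $M_{\tau\sigma}=0$. Taking the coefficient of $y^{d_\tau}$ in Lemma 2 gives

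$$
[y^{d_\tau}]\,D_{S_\tau}=\sum_{\sigma\in\mathcal L}M_{\tau\sigma}\,h_\sigma(x)\qquad(\tau\in\mathcal L). \tag{1}
$$

**The matrix $M$ is triangular.** Reversing nothing shows that $M_{\tau\tau}=\pm1$. Suppose that $\sigma\ne\tau$ and $M_{\tau\sigma}\ne0$. The two types have different codes, so at least one triple of $\sigma$ is reversed. Every triple has positive drift, so $d_\tau<d_\sigma$. Hence, when $\mathcal L$ is sorted by drift, $M$ is triangular and $\det M=\pm1$.

**Part 1.** The matrix $M$ has polynomial size and is computable from the drifts and coordinates in logarithmic space. One parallel round of determinants gives the left sides of (1). A second round gives all the $h_\sigma$, by Cramer's rule. So in $\mathsf{NC}^2$ we can compute

$$
H(x)=\sum_\sigma h_\sigma(x),
$$

where the sum is over the types whose unordered pairs are $\{s_1,t_1\},\dots,\{s_k,t_k\}$.

Each solution has exactly one forward orientation. Thus $H$ is the sum of $(-1)^{c(F)}x^{w(F)}$ over all ways of choosing a solution and adding disjoint directed cycles to it. If there is no solution, then $H=0$. Otherwise, since cycles have positive length, the lowest term of $H$ is $Zx^{\mathrm{OPT}}$, where $\mathrm{OPT}$ is the optimal length and $Z\ge1$ is the number of optimal solutions.

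**Part 2.** Let $m$ be the number of edges. Choose independent uniform values $r(e)\in\{1,\dots,2m\}$, and use the lengths $w'=2mn\,w+r$. A solution has fewer than $n$ edges, so every $w'$-optimal solution is $w$-optimal.

Apply the isolation lemma to the edge sets of the $w$-optimal solutions. With probability at least $1/2$, the $w'$-optimal solution is unique. The count $Z$ tells us whether this happened, so parallel repetition reduces the failure probability. When the solution is unique, an edge belongs to it exactly when deleting that edge increases the optimum, possibly to $\infty$. We test all edges in parallel using Part 1. This is a randomized $\mathsf{NC}^2$ algorithm.

For a deterministic polynomial algorithm, go through the edges one at a time, and delete each edge whose removal leaves the optimum unchanged. The remaining edges form an optimal solution. ∎

## 5. Remarks

**An example.** Take three bottom terminals, with coordinates $1,2,3$ modulo $4$, and one top terminal, with coordinate $B$. In the strip, the types have the following paths, for $j\in\mathbb Z$.

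| type | returning path | through path |
|---|---|---|
| $\alpha_j$ | $1\to2$ | $3\to B+4j$ |
| $\beta_j$ | $2\to3$ | $1\to B+4j$ |
| $\gamma_j$ | $3\to5$ | $2\to B+4j$ |

The equations (1) involve the pairs $(\alpha_j,\beta_j)$, $(\beta_j,\gamma_{j+1})$ and $(\gamma_j,\alpha_{j+1})$. If we forget $j$, these close up into a 3-cycle, which is the non-triangular example in the appendix of [CD]. If we keep $j$, they form chains, which end because winding in a finite graph is bounded.

**Dependence on $k$.** The only quantity that is not polynomial in the input size is the number of sets $S$, which is at most $4^k$. So the theorem holds unchanged for $k=O(\log n)$. For arbitrary $k$, the two-face problem can be solved deterministically in time $2^{O(k)}n^{O(1)}$.
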